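\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\bCP}{\overline{{\mathbb C}{\mathbb P}^2}}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}
\title[Generalized complex structures on exotic pairs]
{Generalized complex structures on exotic $4$-manifold pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

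\begin{abstract}
We find pairs of closed, homeomorphic $4$-manifolds such that one member
carries a stable generalized complex structure and the other does not. For
arbitrary generalized complex structures we give simply connected pairs which
are told apart by the homology class of the type change locus. Both results
come from Seiberg-Witten constraints on this locus.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Taubes \cite{T94}, whether a closed $4$-manifold is symplectic
depends on its smooth structure and not only on its topology. The generalized
complex structures of Hitchin \cite{Hi} and Gualtieri \cite{Gu} include the
symplectic and the complex ones, and in dimension four they also include
symplectic forms which become singular along a surface. Once such a surface is
allowed, the usual gauge theoretic obstruction disappears. Cavalcanti and
Gualtieri \cite{CG07, CG09} constructed these structures on $m\CP^2\# n\bCP$
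for every odd $m$, although for $m>1$ the Seiberg-Witten invariants vanish.
Their examples are \emph{stable}, that is, singular in a transverse way
\cite{CG18}. Stable structures were later found on many further connected sums
\cite{To, CKW} and, by torus surgery, on many exotic $4$-manifolds
\cite{To, GH}. Torres asked what a smooth $4$-manifold needs, beyond an almost
complex structure, in order to be generalized complex
\cite[Questions~32 and~33]{To}. To our knowledge it has remained open, for
stable structures as well, whether the answer involves the smooth structure at
all.

We settle this question for stable structures, using an idea of Kalm\'ar and
Stipsicz \cite{KS}. They distinguish homeomorphic $4$-manifolds by the singular
sets of maps to $\R^3$. A construction provides a singular set of small genus
on one manifold. On the other manifold Seiberg-Witten theory excludes it, by
bounding genera or by bounding the number of disjoint $(-1)$-spheres. Here the
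surface along which the symplectic form is singular takes the place of the
singular set of a map.

To state the results we fix some terminology. Let $X$ be a closed, connected,
smooth $4$-manifold. A \emph{generalized complex structure} is an orthogonal
complex structure on $TX\oplus T^*X$ whose $i$-eigenbundle is closed under the
Courant bracket. The bracket may be twisted by any closed $3$-form. The
structure induces a real Poisson bivector $Q$, and its \emph{type} at a point is
half the corank of $Q$. The parity of the type is constant. A structure of
constant type $0$ gives a symplectic form, one of constant type $2$ gives a
complex structure, and one of constant type $1$ makes $TX$ a sum of two oriented
plane bundles \cite{Gu}. All other structures are called \emph{type changing}.
Near its points of type $2$, a type changing structure comes from a holomorphic
Poisson bivector on a complex surface \cite{Ba, BCL},
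cf.\ Theorem~\ref{thm:bcl}.

\begin{defn}\label{def:D}
The \emph{type change divisor} $D$ of a type changing structure is the zero
divisor of this holomorphic bivector. For a structure of type $0$ we put $D=0$.
In both cases $X$ is oriented by the symplectic form $\om=Q^{-1}$ on $X-D$. The
structure is \emph{stable} if $D$ is a smooth reduced curve, possibly empty.
\end{defn}

\begin{rem}\label{rem:D}\noindent
\begin{enumerate}
\item In general $D$ is a compact curve which may be singular and may have
multiple components. By the \emph{genus} of an irreducible component we mean the
genus of its normalization.
\item The class of $D$ is Poincar\'e dual to the first Chern class of the
anticanonical bundle of the structure \cite{Gu}. We write $D^2$ for its
self-intersection.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm:stable}
For infinitely many $m$ there is a smooth $4$-manifold $X_2(m)$ homeomorphic to
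\[
X_1(m)=m\CP^2\,\#\,(m+1)\bCP\,\#\,(m+1)(S^1\times S^3)
\]
such that
\begin{enumerate}[\rm (1)]
\item $X_1(m)$ admits a stable generalized complex structure and $X_2(m)$ does
not;
\item more precisely, any generalized complex structure on $X_2(m)$ is type
changing, and its divisor has a component of genus at least $2$ and multiplicity
at least $2$.
\end{enumerate}
\end{thm}

If the Chern class is prescribed, then no assumption on the singularities is
needed, and the examples can be taken to be simply connected.

\begin{thm}\label{thm:sc}
For every odd $j\geq 1$ the simply connected $4$-manifolds
\[
V_1(j)=E(5)\,\#\,(j+8)\bCP \qquad\text{and}\qquad
V_2(j)=K3\,\#\,K3\,\#\,K3\,\#\,j\bCP
\]
are homeomorphic, and
\begin{enumerate}[\rm (1)]
\item $V_1(j)$ admits a generalized complex structure with topologically trivial
canonical bundle and $V_2(j)$ does not;
\item more precisely, any generalized complex structure on $V_2(j)$ is type
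changing and has $D^2\leq -8$.
\end{enumerate}
\end{thm}

\begin{rem}
Both theorems allow either orientation and any twisting form. We do not know
whether $X_2(m)$ and $V_2(j)$ carry structures of the kinds left open in the
statements (2). So we do not decide whether existence depends on the smooth
structure when neither the singularities nor the Chern class are restricted.
\end{rem}

The two theorems rest on the following constraint, which holds however
degenerate the divisor is. A \emph{$(-1)$-sphere} is a smoothly embedded sphere
of self-intersection $-1$, and $\chi,\sigma$ denote the Euler characteristic and
the signature.

\begin{thm}\label{thm:spheres}
If $X$ has a type changing generalized complex structure with divisor $D$, then
$X$ contains at least
\[
D^2-2\chi(X)-3\sigma(X)
\]
pairwise disjoint $(-1)$-spheres.
\end{thm}

The bound is attained by $\CP^2$, with $D$ a cubic curve, blown up
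symplectically at any number of points away from $D$.

For the proof we close up $X-D$ to a symplectic manifold, find exceptional
spheres there by a theorem of Taubes, and move them off the caps. Several steps
have precedents. The passage from stable structures to symplectic manifolds is
the subject of a recent preprint of Cavalcanti and Wensink \cite{CW}, and for
tori of square zero it reverses the surgery of \cite{CG07, GH}. The smoothing of
nodes is due to Cavalcanti, Klaasse and Witte \cite{CKW}. We claim no novelty
for these two steps, and prove them in the form we need. Around the remaining
components of $D$ we find a contact circle in the sense of Geiges and Gonzalo
\cite{GG}, and we use it to reverse the sign of $\om$ while keeping the cap
essentially fixed. The idea of confining the canonical class to a filling by
means of a large cap is taken from Li, Mak and Yasui \cite{LMY}.

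Section~\ref{sec:pairs} describes the two families and the surfaces which they
do not contain. Section~\ref{sec:locus} examines $\om$ near $D$, and
Section~\ref{sec:caps} contains the proofs of the three theorems. One local
calculation is left to the Appendix in Section~\ref{sec:appendix}.

\section{Two families of exotic $4$-manifold pairs}\label{sec:pairs}

We begin with the examples. A \emph{basic class} is the first Chern class of a
spin$^c$ structure with nonzero Seiberg-Witten invariant. We identify second
homology and cohomology by Poincar\'e duality, and use the following facts.

\begin{thm}\label{thm:sw}
Let $(Z,\om)$ be a closed, connected symplectic $4$-manifold with $b_2^+>1$ and
canonical class $K_\om$.
\begin{enumerate}[\rm (1)]
\item {\rm (\cite{T94})} The classes $\pm K_\om$ are basic.
\item {\rm (\cite{KM}, \cite[Theorem~2.4.8]{GS})} If $c$ is basic and $\Sigma$
is an embedded, connected, oriented surface of genus $g\geq 1$ with
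$\Sigma^2\geq 0$, then $2g-2\geq \Sigma^2+|c\cdot\Sigma|$.
\item {\rm (\cite{T95, T96})} If $c$ is basic, then the real class
$\frac12(K_\om+c)$ is represented by a possibly empty embedded symplectic
surface, each component $C$ of which has genus $1+C^2$.
\end{enumerate}
\end{thm}

If the class in (3) has square $-k<0$, then at least $k$ of the components are
$(-1)$-spheres. Recall also that a $(-1)$-sphere in the class $E$ gives an
orientation preserving diffeomorphism acting by $c\mapsto c+2(c\cdot E)E$.

There are simply connected projective surfaces of positive signature with
arbitrarily large $b_2^+$, see for example \cite{RU}. Blowing them up until the
signature is $1$, we get simply connected symplectic $4$-manifolds $S_m$ with
\[
b_2^+(S_m)=m+1,\qquad b_2^-(S_m)=m
\]
for infinitely many $m\geq 2$. Let $\overline{S_m}$ be $S_m$ with its
orientation reversed, and put
\[
X_2(m)=\overline{S_m}\,\#\,(m+1)(S^1\times S^3).
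\]
The intersection form of $S_m$ is odd and indefinite, so $X_2(m)$ is
homeomorphic to $X_1(m)$ by Freedman's theorem \cite{FQ}. Both have
\begin{equation}\label{eq:numbers1}
\chi=1,\qquad \sigma=-1,\qquad 2\chi+3\sigma=-1.
\end{equation}
The next statement uses the invariants of the opposite orientation, as in
Kotschick's work on complex surfaces \cite{Ko}.

\begin{prop}\label{prop:notori}
Let $\Sigma\subset X_2(m)$ be a generically immersed sphere or torus, all of
whose double points are positive. Then $[\Sigma]^2\geq 0$. In particular,
$X_2(m)$ contains no $(-1)$-sphere.
\end{prop}
\begin{proof}
By general position $\Sigma$ misses a circle $S^1\times\{pt\}$ in each summand
$S^1\times S^3$. Surgery on these circles gives back $\overline{S_m}$ and does
not change a neighborhood of $\Sigma$. If $[\Sigma]^2<0$, we thus get a surface
in $S_m$ of positive square with only negative double points. Blowing up a
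negative double point removes it without changing the homology class, since the
two sheets meet the exceptional sphere with opposite signs. After adding a
trivial handle if necessary, we obtain an embedded torus of positive square in a
blow-up of $S_m$. This contradicts Theorem~\ref{thm:sw}(1) and (2).
\end{proof}

We turn to the second family. The elliptic surface $E(5)$ has $b_2^+=9$ and
$b_2^-=49$. Hence $V_1(j)$ and $V_2(j)$ both have odd intersection form with
$b_2^+=9$ and $b_2^-=57+j$. They are homeomorphic \cite{FQ}, and
\begin{equation}\label{eq:numbers2}
\chi+\sigma=20,\qquad \sigma=-48-j,\qquad 2\chi+3\sigma=-8-j.
\end{equation}
As in \cite{KS}, we bound the number of $(-1)$-spheres by looking at basic
classes. Since $V_2(j)$ is a connected sum, we use the refined invariant of
Bauer and Furuta \cite{BF}.

\begin{prop}\label{prop:count}
The manifold $V_2(j)$ does not contain $j+1$ pairwise disjoint $(-1)$-spheres.
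\end{prop}
\begin{proof}
Let $\mathcal B$ be the set of first Chern classes of spin$^c$ structures on
$V_2(j)$ with nontrivial Bauer-Furuta invariant. It is preserved by orientation
preserving diffeomorphisms. By \cite{Bau}, the invariant of a connected sum is
the smash product of the invariants of the summands, it is nontrivial for the
spin structure of $K3\#K3\#K3$, and it stays nontrivial under blow-ups. So
$\mathcal B\neq\emptyset$.

For any nonzero class on $K3$ there is a Ricci-flat K\"ahler metric for which
the self-dual part of the class is nonzero. The corresponding Seiberg-Witten
equations have no solutions, so the invariant is trivial. It follows that
$\mathcal B$ lies in the span of the $j$ exceptional classes.

Let $E$ be the class of a $(-1)$-sphere and let $c\in\mathcal B$. Then
$c+2(c\cdot E)E\in\mathcal B$, and $c\cdot E$ is odd. Hence $E$ lies in the same
$j$-dimensional subspace. Classes of disjoint $(-1)$-spheres are linearly
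independent, so there are at most $j$ of them.
\end{proof}

\section{The type change locus}\label{sec:locus}

Our information about a type changing structure comes from the following
theorem of Bailey, Cavalcanti and van der Leer Dur\'an, which extends Bailey's
local classification \cite{Ba}.

\begin{thm}[{\cite[Theorem~1]{BCL}}]\label{thm:bcl}
If the set of points of type $2$ in a generalized complex $4$-manifold is
compact, then on a neighborhood $U$ of this set the structure is $B$-field
equivalent to a holomorphic Poisson structure.
\end{thm}

A $B$-field does not change $Q$, so on $U$ the bivector $Q$ is a constant real
multiple of the imaginary part of the holomorphic one. For a type changing
structure the holomorphic bivector cannot vanish on a whole component of $U$, as
that component would be open and closed in $X$. Inverting it, we arrive at the
following description, which is all that we will use:

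\begin{quote}
$U$ is a complex surface with a meromorphic $2$-form $\Om$ which has no zeros
and has polar divisor $D$, and the symplectic form $\om$ of $X-D$ equals
$\Im\Om$ on $U-D$.
\end{quote}

The complex orientation of $U$ agrees with the orientation given by $\om$. The
canonical divisor of $U$ is $-D$. So a component $C$ of multiplicity one has
arithmetic genus $1-\frac12(D-C)\cdot C\leq 1$, and therefore
\begin{equation}\label{eq:mult}
\text{every component of genus at least $2$ has multiplicity at least $2$.}
\end{equation}

\subsection*{Characteristic numbers}
Two real $2$-forms $a,b$ on an oriented $4$-manifold form a \emph{positive pair}
if at each point every nontrivial linear combination of them has positive
square. An example is $(\Im\Om,\Re\Om)$.

Let $A$ be a compact oriented $4$-manifold, let $a$ be a $2$-form with $a^2>0$,
and suppose that $(a,b)$ is a positive pair along $\del A$. Choose a metric for
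which $a$ is self-dual, and for which $b$ is self-dual along $\del A$. Then
$\Lambda^+$ is the sum of $\R a$ and the canonical bundle of $a$, and $b$
projects to a nowhere zero section of the latter over $\del A$. Denote the
relative Euler class by
\[
K(a,b)\in H^2(A,\del A;\Z).
\]
It is invariant under homotopies of $(a,b)$. Changing the sign of $a$ reverses
the orientation of the canonical bundle, so $K(-a,-b)=-K(a,b)$. If $A$ lies in a
closed $4$-manifold, we extend $K(a,b)$ by zero.

\begin{lem}\label{lem:chern}
Let the closed oriented $4$-manifold $X'$ be cut by a hypersurface into $A$ and
$B$. Suppose that $B$ is a domain in a complex surface carrying a meromorphic
$2$-form $\Om$ without zeros, whose polar divisor $D'$ lies in $\inter B$.
Suppose that $\om$ is a $2$-form on $A$ with $\om^2>0$ which equals $\Im\Om$
along $\del A$, and put $K=K(\om,\Re\Om)$. Then $K-D'$ is characteristic and
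\[
2\chi(X')+3\sigma(X')=K^2+(D')^2.
\]
\end{lem}
\begin{proof}
Choose a metric which is Hermitian on $B$ and makes $\om$ self-dual on $A$.
Along $\del A$ the Hermitian form, $\Re\Om$ and $\Im\Om$ are an orthogonal frame
of $\Lambda^+$. So $\Lambda^+$ is pulled back from $(A/\del A)\vee(B/\del B)$.
Over the first space it is the sum of a trivial line and a plane bundle with
Euler class $K$. Over the second it is the sum of a trivial line and the
canonical bundle, whose Euler class relative to $\Om$ is $-D'$. Hence
$w_2(\Lambda^+)$ is the reduction of $K-D'$, and $p_1(\Lambda^+)=K^2+(D')^2$.
Finally, $w_2(\Lambda^+)=w_2(X')$ and $p_1(\Lambda^+)=2\chi(X')+3\sigma(X')$.
\end{proof}

\begin{lem}\label{lem:parity}
Let $X$ be oriented, with $\sigma(X)$ odd and $\chi(X)+\sigma(X)\equiv 0\pmod4$.
Then every generalized complex structure on $X$ has even type and induces the
given orientation.
\end{lem}
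\begin{proof}
The square of a characteristic class is congruent to the signature mod $8$. So
a characteristic class of square $2\chi+3\sigma$ can exist only if
$\chi+\sigma\equiv0\pmod 4$, and this fails for the opposite orientation of $X$.
Such a class exists for the orientation of any almost complex structure. By
Lemma~\ref{lem:chern} it also exists for the orientation of a type changing
structure. A structure of type $1$ would give almost complex structures for both
orientations.
\end{proof}

\subsection*{Two kinds of components}
Call a connected component $D_0$ of $D$ \emph{nodal} if it is reduced and has no
singularities other than ordinary double points. This includes the smooth case.
Otherwise call it \emph{degenerate}. Let $U_0\subset U$ be a neighborhood of
$D_0$; we choose these neighborhoods to be pairwise disjoint. The first half of
the next proof is the smoothing of \cite[Theorem~5.12]{CKW}.

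\begin{prop}\label{prop:nodal}
If $D_0$ is nodal, then there are an embedded torus $T\subset U_0$ homologous to
$D_0$ and a symplectic form $\om'$ on $U_0-T$, equal to $\om$ outside a compact
subset of $U_0$, with the following property. There is a fibration of $T$ by
parallel circles such that, for a sufficiently thin tubular neighborhood $N$ of
$T$, the preimages of these circles in $\del N$ are symplectic tori.
\end{prop}
\begin{proof}
At a node we can write $\Om=f\,\frac{dz}{z}\wedge\frac{dw}{w}$ with
$f(0)=c\neq0$. Write $f-c=z\del_zg+w\del_wh$ with $g,h$ holomorphic. Moser's
argument, applied with the holomorphic vector fields
$-(gz\del_z+hw\del_w)/(c+s(f-c))$ for $0\leq s\leq1$, gives coordinates in which
$f\equiv c$. The form is then invariant under scaling, so we may assume that the
chart contains the closed ball $B_3$ of radius $3$. Let $A=B_3-\inter B_2$ and
\[
\Om_\ep=\frac{c\,dz\wedge dw}{zw-\ep}.
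\]
Fix a smooth map $\xi\colon B_3\to\C^2$ which equals $(0,1/z)$ near
$A\cap\{w=0\}$ and $(1/w,0)$ near $A\cap\{z=0\}$. For small $\ep>0$ the map
$\Phi=\mathrm{id}+\ep\xi$ is an embedding. Near $A\cap\{zw=0\}$ it is
holomorphic, and there $\Phi^*\Om_\ep=\Om$. Hence $\Phi^*\Om_\ep-\Om$ extends to
a smooth closed form on $A$, which is $O(\ep)$ with all derivatives. Since
$H^2(A;\C)=0$, it equals $d\gamma$ with $\gamma=O(\ep)$ in $C^1$.

Let $\psi$ be a function on $A$ which is $0$ near $\del B_2$ and $1$ near
$\del B_3$. Define $\Om'$ to be $\Phi^*\Om_\ep$ on $B_2$, to be
$\Phi^*\Om_\ep-d(\psi\gamma)$ on $A$, and to be $\Om$ elsewhere, and do the same
at every node. Then $\om'=\Im\Om'$ is symplectic off the polar set. On $B_2$ this
is clear. On $A$ the form differs by $O(\ep)$ from $\Im\Om$, which is self-dual
for the Euclidean metric and has norm bounded from below.

The polar set $T$ of $\Om'$ is $D_0$ with its nodes smoothed, so it is connected
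and homologous to $D_0$. The complex structures pulled back by the maps $\Phi$
fit together with that of $U_0$ near $T$. For the resulting structure $\Om'$ is
the sum of a smooth form and a meromorphic form with a simple pole along $T$ and
no zeros. The residue is a holomorphic $1$-form without zeros. Thus
$T=\C/\Lambda$, with a coordinate $u$ in which the residue is $du$.

Pick a primitive $\tau\in\Lambda$ with $\Re\tau\neq0$, and fiber $T$ by the
circles in the direction $\tau$. Identify a neighborhood of $T$ with a disk
bundle in its Hermitian normal bundle, and let $\nu=\delta e^{i\varphi}$ be a
local unitary fiber coordinate. Locally $\Om'$ is
$\frac{d\zeta}{\zeta}\wedge\kappa$ plus a smooth form. Here $\kappa$ is smooth
and restricts to $du$ on $T$, and $\zeta=g(u)\nu+O(|\nu|^2)$ with $g\neq0$. On
$\{|\nu|=\delta\}$ the vector $\del_\varphi$ has length $O(\delta)$, while
$\frac{d\zeta}{\zeta}(\del_\varphi)=i+O(\delta)$ and
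$\frac{d\zeta}{\zeta}(\tau)=O(1)$. Therefore
\[
\om'(\del_\varphi,\tau)=\Re\tau+O(\delta),
\]
which is nonzero for all small $\delta$.
\end{proof}

Degenerate components behave differently: the corresponding ends of $X-D$ are
convex, simultaneously for all the forms $\om_\theta=\Im(e^{i\theta}\Om)$. The
following is proved in Section~\ref{sec:appendix}.

\begin{prop}\label{prop:convex}
If $D_0$ is degenerate, then it has a compact neighborhood $B_0\subset U_0$ with
smooth boundary $Y$ such that $B_0-D_0\cong[0,\infty)\times Y$ and the following
holds. Orient $Y$ as the boundary of $X-\inter B_0$. There is a vector field $v$
along $Y$, pointing into $B_0$, such that the forms $\lambda=(\iota_v\Om)|_Y$
and $\alpha_\theta=\Im(e^{i\theta}\lambda)$ satisfy
\begin{equation}\label{eq:circle}
\alpha_\theta\wedge\om_\theta|_Y>0\qquad\text{and}\qquad
\alpha_\theta\wedge d\alpha_\theta>0\qquad\text{for all }\theta\in\R.
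\end{equation}
\end{prop}

\section{Caps and exceptional spheres}\label{sec:caps}

We close up the nodal ends first.

\begin{lem}\label{lem:W}
Let $T$, $N$ and $\om'$ be as in Proposition~\ref{prop:nodal}, and let $n=T^2$.
There is a symplectic manifold $W$ with a genus one Lefschetz fibration $\pi$
over the disk, with irreducible fibers, such that
\begin{enumerate}[\rm (1)]
\item a collar of $\del W$ is symplectomorphic to a collar of $\del N$ in
$(N-T,\om')$,
\item $\pi$ is holomorphic for some tame almost complex structure $J_W$, and
\item $b_2^+(W)\geq2$ and $2\chi(W)+3\sigma(W)=2\chi(N)+3\sigma(N)-n$.
\end{enumerate}
\end{lem}
\begin{proof}
For $n\geq0$ let $W_n$ be the genus one Lefschetz fibration over the disk with
$n$ singular fibers, all having the same nonseparating vanishing cycle. Its
boundary is the circle bundle of Euler number $n$ over the torus. To check the
sign, view $\del(T^2\times D^2)$ as $0$-surgery on the Borromean rings. The
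handles of $W_n$ are attached along $n$ meridians of one component, with framing
$-1$. Blowing these down gives the coefficients $(n,0,0)$, which also describe
$\del N$, cf.\ \cite{GS}. We have $\chi(W_n)=n$ and $\sigma(W_n)=\sgn(n)-n$.

For $n<0$ let $W_n$ be the complement of a copy of $W_{|n|}$ in the elliptic
surface $E(|n|)$. Such a copy exists because the monodromy of $E(|n|)$ is
$(ab)^{6|n|}$. Elliptic surfaces $E(k)$ have $2\chi+3\sigma=0$, so for every $n$
\[
2\chi(W_n)+3\sigma(W_n)=3\sgn(n)-n=2\chi(N)+3\sigma(N)-n.
\]
Let $W$ be the fiber sum of $W_n$ and $E(2)$. It is simply connected and
satisfies (3).

Both $\del W$ and $\del N$ are circle bundles of Euler number $n$, fibered by
the preimages of parallel circles. So we can identify their collars, preserving
orientations and torus fibers. Orient the fibers by $\om'$ and the base
accordingly. Choose an almost complex structure $J_W$ which makes $\pi$
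holomorphic, is standard near the critical points, and on the collar preserves
the $\om'$-orthogonal complements of the fibers. It is tamed by $\om'$ on the
collar.

It remains to extend $\om'$, which we do by the method of Thurston and Gompf
\cite[proof of Theorem~10.2.18]{GS}. Since $H^3(W,\del W)\cong H_1(W)=0$, there
is a closed $2$-form $\zeta$ on $W$ which is cohomologous to $\om'$ on the
collar. Cover the base by the boundary annulus $A_0$ and small interior disks
$A_i$. Over each $A_i$ take a closed form $\eta_i$ which tames $J_W$ on
$\ker d\pi$ and has the same fiber integral as $\zeta$, with $\eta_0=\om'$. As
the fibers are irreducible, $\eta_i=\zeta+d\gamma_i$. For a subordinate
partition of unity $\rho_i$, the closed form
\[
\eta=\zeta+d\Big(\sum_i(\rho_i\circ\pi)\gamma_i\Big)
\]
tames $J_W$ on $\ker d\pi$ and equals $\om'$ near $\del W$. Let $\beta\geq0$ be
a $2$-form on the disk which vanishes near the boundary and is positive on the
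closure of $\{\rho_0\neq1\}$. For large $C$ the form $\eta+C\pi^*\beta$ tames
$J_W$ everywhere. This gives (1) and (2).
\end{proof}

Now let $X$ have a type changing structure. For each nodal component replace the
neighborhood $N$ by $W$, and call the resulting closed manifold $X'$. Remove from
$X'$ the interiors of the neighborhoods $B_0$ of all degenerate components. This
leaves a compact, connected symplectic manifold, which we denote by $(M,\om)$.
From now on $Y=\del M$ is the union of the hypersurfaces of
Proposition~\ref{prop:convex}; it may be empty. Put
$K=K(\om,\Re\Om)\in H^2(M,Y;\Z)$. By Lemma~\ref{lem:W}(3), passing from $X$ to
$X'$ subtracts the squares of the nodal components from $2\chi+3\sigma$. So
Lemma~\ref{lem:chern}, applied to $X'$, gives
\begin{equation}\label{eq:K2}
K^2=2\chi(X)+3\sigma(X)-D^2.
\end{equation}

Next we choose a cap for the contact manifold $(Y,\ker\alpha_0)$. Start with
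$([1,2]\times Y,d(u\alpha_0))$. Attach Weinstein $2$-handles \cite{We} along
Legendrian knots generating $H_1(Y;\R)$. If $Y\neq\emptyset$, attach two more
along Legendrian $(2,5)$ torus knots with $\mathrm{tb}=3$ in disjoint Darboux
balls; these give two disjoint surfaces of square $2$. Close the convex end with
a concave filling, which exists for every contact $3$-manifold \cite{EH}. The
result is a compact symplectic manifold $(P,\om_P)$ with concave boundary $Y$,
and $b_2^+(P)\geq2$ unless $P$ is empty. The map $H_1(Y;\R)\to H_1(P;\R)$ is
zero, so by duality $H^2(P;\R)\to H^2(Y;\R)$ is onto. Fix a closed $2$-form
$\eta$ on $P$ which equals the pull-back of $\om|_Y$ on $[1,2]\times Y$.

Consider the closed, connected manifold
\[
Z=M\cup\big([0,R]\times Y\big)\cup P.
\]
Since $D\neq\emptyset$, there is at least one cap of one of the two kinds, so
$b_2^+(Z)\geq2$.

\begin{prop}\label{prop:two}
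For all large $R$ there are symplectic forms $\om^+$ and $\om^-$ on $Z$, inducing
the same orientation, such that
\[
\om^\pm|_M=\pm\om,\qquad \om^\pm|_P=R\om_P\pm\eta,\qquad
K_{\om^+}-K_{\om^-}=2K.
\]
\end{prop}
\begin{proof}
If $Y=\emptyset$, take $\om^\pm=\pm\om$. Otherwise consider the closed complex
form
\[
\widetilde\Om=\Om|_Y+d(s\lambda)\qquad\text{on }[0,\infty)\times Y.
\]
By \eqref{eq:circle},
\[
\big(\Im(e^{i\theta}\widetilde\Om)\big)^2
=2\,ds\wedge\alpha_\theta\wedge(\om_\theta|_Y+s\,d\alpha_\theta)>0
\]
for all $\theta$, so $(\Im\widetilde\Om,\Re\widetilde\Om)$ is a positive pair.
If $\del_s$ is identified with $v$, then $\widetilde\Om=\Om$ along $s=0$. By the
neighborhood theorem for hypersurfaces, $\Im\widetilde\Om=\om|_Y+d(s\alpha_0)$
extends $\om$ over the cylinder, as in \cite{El}. This is $\om^+$ there.

For the second form choose a function $\theta(s)$ which equals $\pi$ for
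$s\leq s_0$, equals $0$ for $s\geq s_1$, and satisfies $|s\theta'(s)|\leq\ep$.
For any $s_0$ and $\ep$ this is possible if $s_1$ is large. Put
\[
\om^-=-\om|_Y+d\big(s\,\alpha_{\theta(s)}\big),\qquad
b^-=\Re\big(e^{i\theta(s)}\widetilde\Om\big).
\]
For $s\leq s_0$ we have $(\om^-,b^-)=(-\Im\widetilde\Om,-\Re\widetilde\Om)$. For
$s\geq s_0$ we use the cone metric $s^{-1}ds^2+s\,g_Y$. In this metric the forms
$\Im(e^{i\theta}d(s\lambda))$ have bounded norm, and their squares are bounded
below by a positive constant. The form $\Om|_Y$ has norm $O(1/s)$. Moreover
\[
\om^-=\Im\big(e^{i\theta(s)}d(s\lambda)\big)-\om|_Y
+s\theta'(s)\,ds\wedge\alpha_{\theta(s)+\pi/2}.
\]
So $(\om^-,b^-)$ differs by $O(\ep+1/s_0)$ from the imaginary and real parts of
$e^{i\theta(s)}d(s\lambda)$. For small $\ep$ and large $s_0$ it is therefore a
positive pair on the whole cylinder. In particular $\om^-$ is symplectic.

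For $s\geq s_1$ we have $\om^\pm=d(s\alpha_0)\pm\om|_Y$. If $R>s_1$, the
substitution $s=Ru$ matches these forms with $R\om_P\pm\eta$. For large $R$ all
the forms $R\om_P+\tau\eta$ with $|\tau|\leq1$ are symplectic on $P$, and along
$\del P$ they form positive pairs with $\Re\widetilde\Om$. Hence they have a
common relative class $K_P$.

Over the cylinder the canonical bundles of $\om^+$ and $\om^-$ are trivialized
by $\Re\widetilde\Om$ and by $b^-$, respectively. The second of these equals
$-\Re\Om$ at $s=0$ and $\Re\widetilde\Om$ at $s=R$. Consequently
$K_{\om^+}=K+K_P$ and $K_{\om^-}=-K+K_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
We may assume that $k=D^2-2\chi(X)-3\sigma(X)$ is positive. By
Theorem~\ref{thm:sw}(1) the class $-K_{\om^-}$ is basic. Apply
Theorem~\ref{thm:sw}(3) to this class on $(Z,\om^+)$. It gives a symplectic
surface representing $K$, and $K^2=-k$ by \eqref{eq:K2}. So there are $k$
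disjoint symplectic $(-1)$-spheres in $(Z,\om^+)$, whose classes
$E_1,\ldots,E_k$ satisfy
\begin{equation}\label{eq:area}
[\om^+]\cdot E_i\leq[\om^+]\cdot K=\langle[\om]\cup K,[M,Y]\rangle.
\end{equation}
The right-hand side does not depend on $R$. We have to move the spheres off the
caps.

Fix an $\om_P$-compatible almost complex structure $J_P$ on $P$. For large $R$
we have $\om^+\geq\frac R2\om_P$ on its complex lines. Choose an $\om^+$-tame
$J$ on $Z$ which equals $J_P$ on $P$ and $J_W$ on each $W$. For an open and
dense set of tame almost complex structures, the class of a symplectic
$(-1)$-sphere is represented by an embedded holomorphic sphere
\cite[Lemma~3.1]{Mc}. So there are $J_\nu\to J$ and embedded $J_\nu$-holomorphic
spheres $\Sigma_{i,\nu}$ in the classes $E_i$. For fixed $\nu$ they are pairwise
disjoint, by positivity of intersections. By Gromov compactness we may assume
that $\Sigma_{i,\nu}$ converges to a connected $J$-holomorphic curve $\Sigma_i$
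in the class $E_i$, possibly reducible and with multiple components.

Let $P_0=P-([1,2)\times Y)$. By the monotonicity lemma there is $\hbar>0$,
depending only on $(P,\om_P,J_P)$, such that a nonconstant closed
$J$-holomorphic curve meeting $P_0$ has $\om_P$-area at least $\hbar$ inside
$P$. Its $\om^+$-area is then at least $R\hbar/2$. Take $R$ so large that this
exceeds the bound \eqref{eq:area}. Then $\Sigma_i$ misses $P_0$.

Let $F$ be a regular fiber of one of the caps $W$. Both $K_{\om^+}$ and its
reflection $K_{\om^+}-2E_i$ are basic, so both vanish on $F$ by
Theorem~\ref{thm:sw}(2). Thus $E_i\cdot F=0$. Every component of $\Sigma_i$ has
nonnegative intersection number with $F$, so all these numbers are zero. Suppose
that a component meets $\inter W$. If it did not lie in a fiber, then the
holomorphic map $\pi$ would be open on it, and the component would meet a
regular fiber positively. So it lies in a fiber, and by connectedness all of
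$\Sigma_i$ lies in that fiber. The fibers are irreducible, so $E_i$ is a
multiple of $[F]$, which contradicts $E_i^2=-1$. Hence $\Sigma_i$ misses
$\inter W$.

For large $\nu$ the spheres $\Sigma_{1,\nu},\ldots,\Sigma_{k,\nu}$ therefore
miss $P_0$ and meet each $W$ only in its open collar. The open subset of $Z$
described by these conditions embeds in $X$, preserving the orientation. This
gives $k$ disjoint $(-1)$-spheres in $X$.
\end{proof}

We can now return to the examples.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By \cite[Section~7 and Theorem~5.12]{CKW}, a connected sum of copies of $\CP^2$,
$\bCP$ and $S^1\times S^3$ admits a stable structure whenever $1-b_1+b_2^+$ is
even and $\chi\geq0$. For $X_1(m)$ these numbers are $0$ and $1$. So it remains
to prove (2).

Consider a generalized complex structure on $X_2(m)$. By \eqref{eq:numbers1} and
Lemma~\ref{lem:parity} it has even type and induces the given orientation.
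Recall that $b_2^+=m\geq2$, that $2\chi+3\sigma=-1$, and that there are no
$(-1)$-spheres. Constant type $0$ is excluded by Theorem~\ref{thm:sw}(3), applied
to the canonical class. Constant type $2$ would make $X_2(m)$ a minimal complex
surface with $c_1^2<0$. Such a surface is ruled or of class VII \cite{BHPV}, and
so has $b_2^+\leq1$. Thus the structure is type changing.

Theorem~\ref{thm:spheres} now gives $D^2\leq-1$. Distinct irreducible components
of $D$ intersect nonnegatively, so some component $C$ has $C^2<0$. A small
perturbation of the normalization map, holomorphic near the preimages of the
singular points, is an immersion with only positive double points. By
Proposition~\ref{prop:notori} the genus of $C$ is at least $2$, and by
\eqref{eq:mult} so is its multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
The manifold $V_1(j)$ is symplectic, and a structure of type $0$ has trivial
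canonical bundle. By Remark~\ref{rem:D}(2) it remains to prove (2).

By \eqref{eq:numbers2} and Lemma~\ref{lem:parity}, a generalized complex
structure on $V_2(j)$ has even type and induces the given orientation. A
symplectic form would give $j+8$ disjoint $(-1)$-spheres by
Theorem~\ref{thm:sw}(3), contrary to Proposition~\ref{prop:count}. A complex
structure would be K\"ahler, since $b_1=0$ \cite{BHPV}. Hence the structure is
type changing. Theorem~\ref{thm:spheres} and Proposition~\ref{prop:count} give
$D^2+8+j\leq j$, that is, $D^2\leq-8$.
\end{proof}

\section{Appendix: the calculation near a degenerate component}
\label{sec:appendix}

Here we prove Proposition~\ref{prop:convex}, by constructing a vector field
which points towards $D_0$ and is asymptotically a Liouville field for $\Om$.

Blow up singular points of the support of the polar divisor until its components
are smooth and cross normally. If the divisor has multiplicity $\mu\geq2$ at a
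center, then the pulled back form has a pole of order $\mu-1\geq1$ along the
exceptional curve. So on the resulting surface $\widehat U$ the form $\Om$ has
no zeros, its polar divisor $\Delta=\sum m_jC_j$ is connected, and
$\widehat U-\Delta=U_0-D_0$.

Near a point of $C_j$ we use holomorphic coordinates $(z,w)$ with
$C_j=\{z=0\}$. At a crossing with $C_l$ we take $C_l=\{w=0\}$. At the other
points we take $w$ nowhere zero, and set $m_l=1$ in the next formula. Then
\[
\Om=G\,\frac{dz}{z}\wedge\frac{dw}{w},\qquad G=f\,z^{1-m_j}w^{1-m_l},
\]
where $f$ is holomorphic and nowhere zero.

\begin{lem}\label{lem:tails}
If $m_j=1$, then $C_j$ is a rational curve meeting the rest of $\Delta$ in a
single point. The residue of $\Om$ along $C_j$ is $dp$, where $p$ is an affine
coordinate on $C_j$ for which that point is $p=\infty$.
\end{lem}
\begin{proof}
First we check that $\Delta$ is not reduced. This is clear if $D_0$ is not
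reduced. Otherwise $D_0$ has a singular point which is not a node. If the
multiplicity of the point is at least $3$, then the exceptional curve is a
multiple component. If the multiplicity is $2$, then the proper transform meets
the exceptional curve in a single point with intersection number $2$, so the new
divisor again has a singular point which is not a node. As the resolution
terminates, the first case occurs at some stage.

If $m_j=1$, the residue is a meromorphic $1$-form on $C_j$ without zeros, and
with a pole of order $m_l$ at each crossing with a component $C_l$. These orders
add up to $2-2g(C_j)$. So either there are no crossings, or $C_j$ is rational
and has two crossings with components of multiplicity $1$, or $C_j$ is rational
and has one crossing with a component of multiplicity $2$. Components of the
first two kinds meet only components of these kinds. Since $\Delta$ is connected
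and not reduced, they do not occur. In the third case the residue has a single
double pole, so it is $dp$.
\end{proof}

Let $\mathcal T$ be the bundle of logarithmic vector fields, that is, the
holomorphic bundle with local frames $z\del_z,w\del_w$. Off $\Delta$ it is the
holomorphic tangent bundle. So a Hermitian metric on $\mathcal T$ gives a metric
on $\widehat U-\Delta$, in which we take all norms below. We work in a fixed
compact neighborhood of $\Delta$. Let $s_j$ be the defining section of
$\mathcal O(C_j)$, with a metric for which $|s_j|<1$, and put
\[
t_j=-\log|s_j|>0,\qquad t=\sum_j t_j.
\]
The forms $dt_j$ are bounded, and $t\to\infty$ exactly as we approach $\Delta$.

\begin{lem}\label{lem:vj}
For each $j$ there is a bounded real vector field $v_j$ on $\widehat U-\Delta$
such that the functions
\[
\frac{|d\iota_{v_j}\Om-\Om|}{|\Om|}\qquad\text{and}\qquad dt(v_j)
\]
extend continuously over $\Delta$, with the first equal to zero and the second
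positive on $C_j$.
\end{lem}
\begin{proof}
Let $V=az\del_z+bw\del_w$ be a smooth section of $\mathcal T$ whose restriction
to $C_j$ is holomorphic, and let $v_j=V+\overline V$. Then
$\iota_{v_j}\Om=G\,(a\frac{dw}{w}-b\frac{dz}{z})$, and so
\[
d\iota_{v_j}\Om=V(\log G)\,\Om
+G\Big(da\wedge\frac{dw}{w}-db\wedge\frac{dz}{z}\Big).
\]
The function $V(\log G)$ is smooth on $\widehat U$. So are the coefficients of
$da$ and $db$ in the coframe
$\frac{dz}z,\frac{d\bar z}{\bar z},\frac{dw}w,\frac{d\bar w}{\bar w}$. Along
$z=0$ only their $\frac{dw}w$ coefficients survive, because $a$ and $b$ are
holomorphic there. Hence the first function extends continuously, and it
vanishes on $C_j$ provided that
\begin{equation}\label{eq:div}
V(\log G)+w\del_wb=1\qquad\text{on }C_j.
\end{equation}
Locally $t=-\log|z|-\log|w|+h$ with $h$ smooth. Thus
$dt(v_j)=-\Re a-\Re b+dh(v_j)$ is smooth as well. It remains to choose $V$ along
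$C_j$; we then extend it smoothly in any way.

The section $e_j=z\del_z$ of $\mathcal T|_{C_j}$ does not depend on the
coordinates. If $m_j\geq2$, take $V=-e_j/(m_j-1)$ on $C_j$. Then \eqref{eq:div}
holds, and $dt(v_j)=1/(m_j-1)$ on $C_j$.

If $m_j=1$, then Lemma~\ref{lem:tails} gives an exact sequence
\[
0\to\mathcal O\,e_j\to\mathcal T|_{C_j}\to TC_j(-\infty)\to0
\]
on $C_j\cong\CP^1$. Since $H^1(\CP^1;\mathcal O)=0$, the vector field $p\del_p$
lifts to a holomorphic section $V'$ of $\mathcal T|_{C_j}$. Take $V=V'-Ce_j$ with
a real constant $C$. Now $z\del_z\log G=0$ on $C_j$. So the left-hand side of
\eqref{eq:div} is the divergence of $bw\del_w=p\del_p$ with respect to the
residue $G\frac{dw}w=dp$, and this is $1$. The term $-Ce_j$ adds $C$ to
$dt(v_j)$ along $C_j$, so this function is positive there for large $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Put $\rho_j=t_j/t$ and $v=\sum_j\rho_jv_j$. The vector field $v$ is bounded, and
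$d\rho_j=(dt_j-\rho_j\,dt)/t=O(1/t)$. We have
\[
d\iota_v\Om-\Om=\sum_j\rho_j\,(d\iota_{v_j}\Om-\Om)
+\sum_jd\rho_j\wedge\iota_{v_j}\Om.
\]
When we approach a point $x\in\Delta$, the weights $\rho_j$ with $x\notin C_j$
tend to zero. So Lemma~\ref{lem:vj} and the compactness of $\Delta$ give
\begin{equation}\label{eq:asym}
|d\iota_v\Om-\Om|=o(|\Om|)\quad\text{as }t\to\infty,\qquad
dt(v)\geq c>0\quad\text{for large }t.
\end{equation}
For large $t_0$ the level set $Y=\{t=t_0\}$ is thus a closed hypersurface
transverse to $v$. The flow of $v/dt(v)$ identifies $\{t\geq t_0\}$ with
$[0,\infty)\times Y$. Put $B_0=\{t\geq t_0\}\cup D_0$.

Contracting the identity $dt\wedge\om_\theta^2=0$ with $v$, and using
$\om_\theta^2=\frac12\Om\wedge\overline\Om$, we get
\[
dt\wedge\iota_v\om_\theta\wedge\om_\theta
=\tfrac14\,dt(v)\,\Om\wedge\overline\Om\geq c'|\Om|^2\,\mathrm{vol}
\]
for large $t$, where $c'>0$ is independent of $\theta$. By \eqref{eq:asym} and
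the boundedness of $v$ and $dt$, replacing the last factor $\om_\theta$ by
$d\iota_v\om_\theta$ changes the left-hand side by $o(|\Om|^2)$, uniformly in
$\theta$. Since $\alpha_\theta=(\iota_v\om_\theta)|_Y$, both inequalities in
\eqref{eq:circle} hold once $t_0$ is large enough.
\end{proof}

\end{document}
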